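\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{coro}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{remark}[pro]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lp}{L^p_{\mathrm{loc}}}
\newcommand{\Fh}{\widehat F_n}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Zt}{\widetilde Z_n^\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{The Renormalized Energy of 2D Coulomb Gases\\ without Screening}
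\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sandier and Serfaty proved that the next order $\Gamma$-limit of the two-dimensional Coulomb gas Hamiltonian is an average of their renormalized energy $W$, and that weighted Fekete sets minimize $W$ at the microscopic scale. We give a short and self-contained proof of this theorem, for the original definition of $W$.

The lower bound is Fatou's lemma, applied to a positive energy obtained by splitting the logarithm at a fixed scale. For the upper bound we multiply independent samples of the limiting field by a cutoff, and round the resulting fractional charges at random. This replaces the screening construction. The expansion of the partition function and the deviation bounds at speed $n$ follow in a page.
\end{abstract}

\noindent{\bf keywords:} Coulomb gas, Fekete sets, renormalized energy, $\Gamma$-convergence, Ewald splitting, randomized rounding.

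\section{Introduction}

The energy of $n$ unit charges $x_1,\dots,x_n\in\R^2$ confined by a potential $V$ is
\begin{equation}\label{wn}
w_n(x_1,\dots,x_n)=\sum_{i\ne j}G(x_i-x_j)+n\sum_{i=1}^nV(x_i),\qquad G(x)=-\log|x|.
\end{equation}
Its minimizers are the weighted Fekete sets. The Coulomb gas at inverse temperature $\beta$ is the probability $d\mathbb P_n^\beta=(Z_n^\beta)^{-1}e^{-\beta w_n/2}\,dx_1\dots dx_n$. The arrangement of the points at the scale $1/\sqrt n$ is governed by the term of order $n$ in $w_n$. Sandier and Serfaty \cite[Theorem 2]{ss} identified the $\Gamma$-limit of this term as an average of the renormalized energy $W$ of \cite{ss1}. Our purpose is to give a simpler proof of their theorem.

The original proof has two hard parts. The energy density of $W$ is not bounded below, and this is repaired by a ball construction and a displacement of mass. Then, for the upper bound, infinite configurations have to be ``screened'', that is, modified near the boundary of a box so that the box is neutral and no flux leaves it. Both tools are imported from \cite{ss1}.

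Rougerie and Serfaty \cite{rs} and Petrache and Serfaty \cite{ps} removed the ball construction by smearing the charges at a scale $\eta\to0$, at the price of changing the definition of the limiting energy. Screening has remained the basis of the upper bound, in these papers as well as in the large deviations principle of Lebl\'e and Serfaty \cite{ls}, the local laws of Armstrong and Serfaty \cite{as} and the lectures \cite{lect}. It requires choosing a good boundary, tiling a layer by rectangles of integer charge, and solving Neumann problems in these rectangles. The triangular lattice has recently been announced to minimize $W$ \cite{oai} (see also \cite{ms}). The passage from tori to the plane in \cite{oai} again relies on \cite{ss1}, and we do not use these results.

Our proof needs none of this machinery. It rests on two observations.

\begin{itemize}
\item[-] If $G$ is split once and for all into a smooth long-range part and a positive short-range part, then $W$ becomes a {\it positive} local energy minus a constant. The lower bound is then Fatou's lemma, and there is no smearing radius to send to zero.
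\item[-] Screening is easy if charges are allowed to be fractional: one multiplies the field by a cutoff, slightly smaller than $1$, and puts the missing charge in a diffuse measure. Fractional and diffuse charge can then be rounded to unit charges, all at once and at random, at a cost $O(\log n)$ per unit of missing charge. In boxes whose size is a power of $n$, the missing charge is $O(n^{1-c})$, so this cost is negligible. No box has to be neutral, and the variations of the density and the boundary of the droplet are absorbed by the same diffuse measure.
\end{itemize}

Several ingredients are borrowed. The splitting of $G$ is Ewald's \cite{ewald}, with the Gaussian replaced by a compactly supported smearing as in \cite{ln,rs,ps}; see \cite{lr} for a recent use of Ewald energies for jellium. The splitting of $w_n$, the averaging over blow-up centers (suggested by Varadhan) and the projection onto gradients come from \cite{ss1,ss}. Compensating a flux by a change of background is the idea underlying screening itself. Independent samples are pasted together, after screening, in \cite{leble,ls}. The closest precedent for our filling step is the thin fluid of independent particles with which Lewin, Lieb and Seiringer \cite{lls}, and Lauritsen \cite{laur} in the plane, surround a periodic configuration. Randomized rounding is a standard device in optimization \cite{rt}.

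\subsection{The equilibrium measure and the splitting of $w_n$}

We make the assumptions of \cite{ss}. First,
\begin{equation}\label{V12}
\lim_{|x|\to\infty}\Big(\frac{V(x)}2-\log|x|\Big)=+\infty,\qquad V\in C^3,\qquad 0<\underline m\le\frac{\Delta V}{4\pi}\le\overline m .
\end{equation}
We may take $\overline m\ge1$. By classical potential theory \cite[Chap.~I]{st}, the functional $I(\mu)=\iint G(x-y)\,d\mu\,d\mu+\int V\,d\mu$ has a unique minimizer $\mu_0$ among probabilities, its support $\Sigma$ is compact, and for some constant $c_0$ the function $\zeta=G*\mu_0+V/2-c_0$ is nonnegative and vanishes on $\Sigma$. As in \cite{ss}, the set $\Sigma$ is taken to be the coincidence set $\{\zeta=0\}$, and we assume that
\begin{equation}\label{V3}
\partial\Sigma\ \text{is of class } C^1 .
\end{equation}
Then $\mu_0$ has density $m_0=\frac{\Delta V}{4\pi}\one_\Sigma$. From \eqref{V3} we only use that the $\ep$-neighborhood of $\partial\Sigma$ has area $O(\ep)$.

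Primes denote blown-up objects. For $\nu_n=\sum_i\delta_{x_i}$ we let $x_i'=\sqrt n\,x_i$, $\nu_n'=\sum_i\delta_{x_i'}$, $\Sigma'=\sqrt n\,\Sigma$ and $m_0'=m_0(\cdot/\sqrt n)$. The electric field of the configuration is $E_{\nu_n}=-\nabla G*(\nu_n'-m_0')$. For a field $E$ with unit charges at the points of a locally finite set $\Lambda$, let
\begin{equation}\label{Wchi}
W(E,\chi)=\lim_{\eta\to0}\Big(\frac12\int_{\R^2\setminus\bigcup_{y\in\Lambda}B(y,\eta)}\chi|E|^2+\pi\log\eta\sum_{y\in\Lambda}\chi(y)\Big).
\end{equation}
We set
\[
\Fh(\nu_n)=\frac1{\pi n}W(E_{\nu_n},1),\qquad F_n(\nu_n)=\Fh(\nu_n)+2\sum_{i=1}^n\zeta(x_i),
\]
both being $+\infty$ if two points coincide. The splitting formula, reproved in Section~\ref{sec2}, is
\begin{equation}\label{split}
w_n(x_1,\dots,x_n)=n^2I(\mu_0)-\frac n2\log n+nF_n(\nu_n).
\end{equation}

\subsection{The renormalized energy}

Fix $1<p<2$ and write $\Lp$ for $\Lp(\R^2,\R^2)$, $B_R=B(0,R)$ and $K_R=[-R,R]^2$. Consider fields $E\in\Lp$ such that
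\begin{equation}\label{eqE}
\dv E=2\pi(\nu-m),\qquad\curl E=0,\qquad\nu=\sum_{y\in\Lambda}\delta_y,\quad\Lambda\ \text{locally finite}.
\end{equation}
We call $m$ the background. A {\it family of cutoffs} is a family of Lipschitz functions $\chi_R\ge0$ such that, for some $L\ge1$ independent of $R$,
\begin{equation}\label{cut}
|\nabla\chi_R|\le L,\qquad\supp\chi_R\subset K_R,\qquad\chi_R=1\ \text{on}\ K_{R-L}.
\end{equation}
This includes all the families allowed in \cite{ss}. We fix any one of them.

\begin{defi}
For a constant $m>0$, the class $\A_m$ consists of the solutions of \eqref{eqE} with $\sup_{R>1}\nu(B_R)/R^2<\infty$. For $E\in\A_m$,
\[
W(E)=\limsup_{R\to\infty}\frac{W(E,\chi_R)}{|K_R|}.
\]
\end{defi}

We take no property of $W$ for granted. In particular Proposition~\ref{min} shows that the minima in the following definition exist and are finite, and proves the second equality:
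\begin{equation}\label{alpha}
\alpha:=\frac1\pi\int_\Sigma\min_{\A_{m_0(x)}}W\,dx=\frac1\pi\min_{\A_1}W-\frac12\int_\Sigma m_0\log m_0 .
\end{equation}

\subsection{Statement of the results}

Let $X=\Sigma\times\Lp$ and $\theta_\lambda E=E(\lambda+\cdot)$. Probabilities on $X$ carry the topology of weak convergence. Given a field $E$, let $P_n[E]$ be the law of $(x,\theta_{\sqrt nx}E)$ for $x$ uniform in $\Sigma$, and let $P_{\nu_n}=P_n[E_{\nu_n}]$. We say that a probability $P$ on $X$ is {\it admissible} if
\begin{itemize}
\item[-] its first marginal is uniform on $\Sigma$;
\item[-] it is $T_{\lambda(x)}$-invariant, that is, invariant under $(x,E)\mapsto(x,\theta_{\lambda(x)}E)$ for every $C^1$ map $\lambda:\Sigma\to\R^2$;
\item[-] $E\in\A_{m_0(x)}$ for $P$-a.e.\ $(x,E)$.
\end{itemize}
We let $\Wb(P)=\frac{|\Sigma|}\pi\int W(E)\,dP(x,E)$ if $P$ is admissible, and $\Wb(P)=+\infty$ otherwise. Finally $D(x',R)=(\nu_n'-m_0')(B(x',R))$ is the discrepancy.

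\begin{theo}[{Sandier--Serfaty \cite[Theorem 2]{ss}}]\label{main}
Assume \eqref{V12} and \eqref{V3}.

\smallskip
{\bf A. Lower bound.} If $\Fh(\nu_n)\le C$, then $\{P_{\nu_n}\}$ is relatively compact. If $P$ is its limit along a subsequence, then $P$ is admissible and, along that subsequence,
\[
\liminf_{n\to\infty}\Fh(\nu_n)\ge\Wb(P)\ge\alpha .
\]

{\bf B. Upper bound.} Let $P$ be admissible, with $W(E)<\infty$ $P$-a.e. Then there are configurations $\nu_n$ of $n$ points of $\Sigma$ and fields $E_n\in\Lp$ with $\dv E_n=2\pi(\nu_n'-m_0')$, such that
\[
P_n[E_n]\to P\qquad\text{and}\qquad\limsup_{n\to\infty}F_n(\nu_n)\le\Wb(P).
\]

{\bf C. Minimizers.} Let $\nu_n$ minimize $w_n$ for each $n$, and let $P$ be any limit point of $P_{\nu_n}$.
\begin{enumerate}
\item For $P$-a.e.\ $(x,E)$, the field $E$ minimizes $W$ over $\A_{m_0(x)}$.
\item $\lim F_n(\nu_n)=\lim\Fh(\nu_n)=\Wb(P)=\alpha$, and $\sum_i\dist^2(x_i,\Sigma)=0$.
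\item There is $C$ such that $D(x',R)^2\min\big(1,|D(x',R)|/R^2\big)\le Cn$ for all $x'\in\R^2$ and $R>1$.
\end{enumerate}
\end{theo}

The condition $W<\infty$ a.e.\ in Part B holds whenever the upper bound is finite. It is not written in the statement in \cite{ss}, but it is assumed in the proof (Lemma 7.6 there), and it cannot be dropped: see Remark~\ref{needed}.

For positive temperature we also assume, as in \cite{ss}, that
\begin{equation}\label{V4}
\int_{|x|>1}e^{-\beta_1(V(x)/2-\log|x|)}\,dx<\infty\quad\text{for some }\beta_1>0 .
\end{equation}
Let $\Zt=Z_n^\beta\exp\big(\frac\beta2(n^2I(\mu_0)-\frac n2\log n)\big)$. The following consequence of Theorem~\ref{main} corresponds to Theorems 1 and 5 of \cite{ss}.

\begin{theo}\label{temp}
Assume \eqref{V12}, \eqref{V3} and \eqref{V4}. There are $C>0$ and $\ep_n\to0$, depending only on $V$, such that the following holds for all $\beta>0$.
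\begin{enumerate}
\item If $\beta n\ge\beta_1$, then $\big|\frac1n\log\Zt+\frac{\beta\alpha}2\big|\le C+\log(1+\beta)+\beta\ep_n$.
\item Let $A_n\subset(\R^2)^n$ be Borel sets, and let $A_\infty$ be the set of limit points of sequences $P_{\nu_n}$ with $\nu_n\in A_n$. Then
\[
\limsup_{n\to\infty}\frac1n\log\mathbb P_n^\beta(A_n)\le-\frac\beta2\Big(\inf_{A_\infty}\Wb-\alpha\Big)+C+\log(1+\beta).
\]
\item Let $\Wb(P)<\infty$, let $\mathcal U$ be a neighborhood of $P$, and let $\eta>0$. There are sets $A_n$ and a constant $C'$, independent of $\beta$, such that
\[
\liminf_{n\to\infty}\frac1n\log\mathbb P_n^\beta(A_n)\ge-\frac\beta2\big(\Wb(P)-\alpha+\eta\big)-C',
\]
and for $n$ large each $\nu_n\in A_n$ has a field $E_n$ with $\dv E_n=2\pi(\nu_n'-m_0')$ and $P_n[E_n]\in\mathcal U$.
\end{enumerate}
\end{theo}

Section~\ref{sec2} introduces the positive energy, and Section~\ref{sec3} compares it with $W$. Section~\ref{sec4} proves both theorems, except for the construction behind Part B, which is given in Section~\ref{sec5}. Besides elementary potential theory, the proofs use only the theorems of Prokhorov and Skorokhod and the multiparameter ergodic theorem.

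\section{The splitting formula and a positive energy}\label{sec2}

Fix a smooth radial probability density $\rho$ supported in $B_1$, and let
\[
u=G-G*\rho,\qquad g=G*\rho*\rho,\qquad f=G-g=u+u*\rho .
\]
By Newton's theorem, $u$ and $f$ are nonnegative and vanish outside $B_1$ and $B_2$ respectively, and $|\nabla u(x)|\le1/|x|$. Moreover $-\Delta u=2\pi(\delta_0-\rho)$, the function $g$ is smooth, and $f(x)\to+\infty$ as $x\to0$. If $q$ is a compactly supported signed measure with total mass zero, an integration by parts gives
\begin{equation}\label{planch}
\int_{\R^2}|\nabla G*\rho*q|^2=2\pi\iint g(x-y)\,dq(x)\,dq(y).
\end{equation}

\begin{defi}
Let $\C$ be the set of solutions of \eqref{eqE} whose background is a measurable function with $0\le m\le\overline m$. For $E\in\C$ we let $S=\rho*E$, $N(x)=\nu(B(x,3))$, and
\begin{equation}\label{defe}
e_E=\frac12|S|^2\,dx+\pi\sum_{y,z\in\Lambda,\ y\ne z}f(y-z)\,\delta_y,\qquad h(E)=e_E\big((-\tfrac12,\tfrac12)^2\big).
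\end{equation}
For constant $m$ we let $k(m)=\pi\big(g(0)+m\int f\big)$ and $\kappa(m)=m\,k(m)$.
\end{defi}

Thus $e_E$ is a positive, locally finite measure. Since $\nu$ and $-m$ are the atomic and diffuse parts of $\frac1{2\pi}\dv E$, all these objects are Borel functions of $E$.

Let $E\in\C$. We have $E-\rho*E=-\frac1{2\pi}u*\Delta E$ and $\Delta E=\nabla\dv E$, hence
\begin{equation}\label{decomp}
E=S-\nabla u*(\nu-m),\qquad\dv S=2\pi\rho*(\nu-m),\qquad\Delta S=2\pi\nabla\rho*(\nu-m).
\end{equation}
So for Lipschitz, compactly supported $\psi$,
\begin{equation}\label{gauss}
\int\rho*\psi\,d(\nu-m)=-\frac1{2\pi}\int\nabla\psi\cdot S .
\end{equation}
Taking $\psi\geq0$ equal to $1$ on $B(x,4)$ and supported in $B(x,5)$ gives $N(x)\le C+C\|S\|_{L^2(B(x,5))}$. By Fubini's theorem, for every measurable $U$,
\begin{equation}\label{N2}
\int_UN^2\le C|U|+C\int_{U+B_5}|S|^2 .
\end{equation}

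\begin{lem}\label{finite}
Formula \eqref{split} holds. For distinct points, $|\pi n\Fh(\nu_n)-e_{E_{\nu_n}}(\R^2)|\le Cn$. If moreover $\Fh(\nu_n)$ is bounded above as $n\to\infty$, then
\begin{equation}\label{Fe}
\pi\Fh(\nu_n)=\frac1n\,e_{E_{\nu_n}}(\R^2)-\int_\Sigma\kappa(m_0)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Let $q=\nu_n'-m_0'$, $H=G*q$ and $H_i=H-G(\cdot-x_i')$. The function $H_i$ is $C^1$ near $x_i'$, while $H=O(|x|^{-1})$ and $\nabla H=O(|x|^{-2})$ at infinity. Green's formula outside the balls $B(x_i',\eta)$ gives, as $\eta\to0$,
\begin{equation}\label{green}
W(E_{\nu_n},1)=\pi\sum_iH_i(x_i')-\pi\int Hm_0'=\pi\iint_{x\ne y}G(x-y)\,dq\,dq .
\end{equation}
Writing $\nu_n=n\mu_0+(\nu_n-n\mu_0)$ in \eqref{wn}, and using the definition of $\zeta$,
\[
w_n=n^2I(\mu_0)+2n\sum_i\zeta(x_i)+\iint_{x\ne y}G(x-y)\,d(\nu_n-n\mu_0)\,d(\nu_n-n\mu_0).
\]
Since $G(x-y)=G(x'-y')+\frac12\log n$ and $\iint_{x\ne y}dq\,dq=-n$, this is \eqref{split}.

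Now insert $G=g+f$ in \eqref{green} and use \eqref{planch}:
\begin{equation}\label{ewald}
\pi n\Fh(\nu_n)=e_{E_{\nu_n}}(\R^2)-\pi ng(0)-2\pi\int f*m_0'\,d\nu_n'+\pi\int(f*m_0')\,m_0' .
\end{equation}
The last three terms are $O(n)$. So if $\Fh(\nu_n)\le C$, then $\int|S|^2\le Cn$. For $\varphi\in C_c^\infty$, formula \eqref{gauss} with $\psi=\varphi(\cdot/\sqrt n)$ then gives $\int\varphi\,d(\nu_n-n\mu_0)=O(\sqrt n)$. Hence $\nu_n/n\to\mu_0$ weakly. The functions $(f*m_0')(\sqrt n\,\cdot)$ are uniformly bounded, and converge to $m_0\int f$ locally uniformly off the $\mu_0$-null set $\partial\Sigma$. Both integrals in \eqref{ewald} are therefore equal to $n\int f\int m_0^2+o(n)$, and \eqref{Fe} follows.
\end{proof}

\section{Comparison of $W$ with the positive energy}\label{sec3}

In this section the backgrounds are positive constants.

\begin{lem}\label{local}
Let $E\in\C$ have constant background $m$. Let $\chi$ be Lipschitz with compact support, and $Z=\supp\nabla\chi$. Then
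\[
\Big|W(E,\chi)-\int\chi\,de_E+\kappa(m)\int\chi\Big|+\Big|\int\chi\,d(\nu-m)\Big|\le C\|\nabla\chi\|_\infty\int_{Z+B_7}(1+|S|^2).
\]
\end{lem}

\begin{proof}
Let $u_y=u(\cdot-y)$. As $m$ is constant, \eqref{decomp} reads $E=S-\sum_{y\in\Lambda}\nabla u_y$. Expanding the square in \eqref{Wchi} gives $W(E,\chi)=\frac12\int\chi|S|^2+\sum_{y\in\Lambda}\ell_y(\chi)$, where
\[
\ell_y(\chi)=\lim_{\eta\to0}\Big(\int_{\R^2\setminus B(y,\eta)}\chi\,\nabla u_y\cdot\Big(\frac12\sum_{z\in\Lambda}\nabla u_z-S\Big)+\pi\chi(y)\log\eta\Big)
\]
is linear in $\chi$. Three integrations by parts give
\begin{align}
-\int\nabla u_y\cdot S&=2\pi\sum_{z\in\Lambda}(u*\rho)(y-z)-\pi m\int f,\label{ipp}\\
\frac12\int\nabla u_y\cdot\nabla u_z&=\pi(u-u*\rho)(y-z)\qquad(z\ne y),\notag\\
\frac12\int_{|x|>\eta}|\nabla u|^2+\pi\log\eta&=-\pi(G*\rho)(0)-\pi(u*\rho)(0)+o(1).\notag
\end{align}
Since $g=G*\rho-u*\rho$, they add up to $\ell_y(1)=\pi\sum_{z\ne y}f(y-z)-k(m)$. Therefore
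\begin{equation}\label{exact}
W(E,\chi)=\int\chi\,de_E-k(m)\int\chi\,d\nu+\sum_{y\in\Lambda}\ell_y\big(\chi-\chi(y)\big).
\end{equation}
The factor $\chi-\chi(y)$ cancels the singularity: $|\chi-\chi(y)|\,|\nabla u_y|\le\|\nabla\chi\|_\infty\one_{B(y,1)}$. Thus the term of index $y$ vanishes unless $y\in Z+B_1$, and it is at most
\[
\|\nabla\chi\|_\infty\int_{B(y,1)}\Big(|S|+\sum_z|\nabla u_z|\Big)\le C\|\nabla\chi\|_\infty\int_{B(y,1)}(|S|+N)
\]
in absolute value. The sum in \eqref{exact} is then bounded by $C\|\nabla\chi\|_\infty\int_{Z+B_2}N(|S|+N)$. Also, by \eqref{gauss} and the bound $|\rho*\chi-\chi|\le\|\nabla\chi\|_\infty\one_{Z+B_1}$,
\[
\Big|\int\chi\,d(\nu-m)\Big|\le C\|\nabla\chi\|_\infty\int_{Z+B_2}(|S|+N).
\]
We conclude with \eqref{N2}.
\end{proof}

\begin{pro}\label{compare}
Let $E\in\C$ have constant background $m$.
\begin{itemize}
\item[i)] If $e_E(K_R)/|K_R|$ has a finite limit $h^*$, then $E\in\A_m$ and, for every family of cutoffs,
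\[
\frac{W(E,\chi_R)}{|K_R|}\to h^*-\kappa(m),\qquad\frac1{|K_R|}\int\chi_R\,d\nu\to m .
\]
\item[ii)] If $E\in\A_m$, then $W(E)\ge\liminf_{R\to\infty}e_E(K_R)/|K_R|-\kappa(m)$.
\end{itemize}
\end{pro}

\begin{proof}
Let $a(R)=e_E(K_R)+|K_R|$ and $\delta(R)=a(R+L+7)-a(R-L-7)$. By Lemma~\ref{local},
\begin{equation}\label{layer}
\big|W(E,\chi_R)-e_E(K_R)+\kappa(m)|K_R|\big|+\Big|\int\chi_R\,d\nu-m|K_R|\Big|\le C\delta(R).
\end{equation}
In case i) we have $\delta(R)=o(R^2)$, and all the assertions follow.

For ii) we may assume $W(E)<+\infty$. It suffices to show that $a(R)=O(R^4)$. Indeed $a$ then does not grow exponentially, so $\delta(R)=o(a(R))$ along some sequence $R\to\infty$. Along it, \eqref{layer} gives $W(E,\chi_R)+(\kappa(m)+1)|K_R|=(1+o(1))\,a(R)$, which implies ii).

Let $R$ be large, $\chi=\chi_R$ and $A^2=\int\chi\,de_E$. Constants may now depend on $E$. We have $W(E,\chi)\le CR^2$ and $\nu(K_{R+3})\le CR^2$, and only the points $y\in K_{R+1}$ contribute to \eqref{exact}. For these, the estimate following \eqref{exact}, together with \eqref{ipp}, shows that
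\[
\ell_y(\chi-\chi(y))=-\int\chi\,\nabla u_y\cdot S+O(R^2).
\]
Since $\nabla u\in L^{4/3}$, we obtain
\begin{equation}\label{apriori}
A^2\le CR^4+CR^2\|\chi S\|_{L^4}.
\end{equation}
If $\chi(x)>0$, then on the ball $B$ with center $x$ and radius $\chi(x)/2L$ we have $\chi\ge\chi(x)/2$ and, by \eqref{decomp}, $|\Delta S|\le CR^2$. The mean value inequality gives
\[
|S(x)|\le\frac1{|B|}\int_B|S|+CR^2\le CA\,\chi(x)^{-3/2}+CR^2 .
\]
Hence $\int\chi^4|S|^4\le\sup(\chi^3|S|^2)\int\chi|S|^2\le C(A+R^2)^4$. Inserting this into \eqref{apriori} yields $A\le CR^2$, and so $a(R-L)\le CR^4$.
\end{proof}

We use the ergodic theorem in the following form \cite[Chap.~10]{kal}. For a measurable, probability preserving action of $\R^2$, the averages over $K_R$ of a nonnegative function converge a.e.\ to its conditional expectation, with values in $[0,\infty]$, given the invariant sets. (The nonintegrable case follows from the integrable one by truncation and restriction to invariant sets.)

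\begin{coro}\label{stat}
Let $P$ be a law of pairs $(x,E)$ which is invariant under $(x,E)\mapsto(x,\theta_\lambda E)$ for all $\lambda\in\R^2$, and such that a.e.\ $E$ belongs to $\C$ and has constant background $m(x)>0$. Then $h^*(E)=\lim e_E(K_R)/|K_R|$ exists a.e.\ in $[0,\infty]$. If $\int h\,dP<\infty$, then $E\in\A_{m(x)}$ a.e. Whenever $E\in\A_{m(x)}$ a.e., we have $W(E)=h^*(E)-\kappa(m(x))$ a.e., and
\begin{equation}\label{Wh}
\int W(E)\,dP=\int\big(h(E)-\kappa(m(x))\big)\,dP .
\end{equation}
\end{coro}

\begin{proof}
We have $e_E(K_{R-1})\le\int_{K_R}h(\theta_\lambda E)\,d\lambda\le e_E(K_{R+1})$. By the ergodic theorem $h^*$ exists a.e., and $\int h^*\,dP=\int h\,dP$. Apply part i) of Proposition~\ref{compare} where $h^*<\infty$, and part ii) where $h^*=\infty$.
\end{proof}

\section{Lower bounds via Fatou's lemma and conclusions}\label{sec4}

\subsection{Compactness}

\begin{lem}\label{compact}
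If $E_n\in\C$ and $\sup_ne_{E_n}(K_j)<\infty$ for every $j$, then a subsequence converges in $\Lp$ to some $E\in\C$, whose background is the weak-$*$ limit of the backgrounds. Moreover $h$ is lower semicontinuous on $\C$.
\end{lem}

\begin{proof}
The second term of \eqref{defe} keeps the charges of $E_n$ uniformly apart in each bounded set. Along a subsequence they converge, one by one, to the points of a locally finite set, and the backgrounds $m_n$ converge weakly-$*$. As $\nabla u\in L^p$ has compact support, $\nabla u*(\nu_n-m_n)$ converges in $\Lp$. The fields $S_n$ are bounded in $L^2_{\rm loc}$ and have locally bounded Laplacians by \eqref{decomp}, so a subsequence converges locally uniformly. The first assertion now follows from \eqref{decomp}.

If $E_n\to E$ in $\C$, then $S_n\to S$ locally uniformly. Since $\dv E_n\to\dv E$ and the backgrounds are bounded, each charge of $E$ is a limit of charges of $E_n$. As $f\ge0$ and the square defining $h$ is open, $h(E)\le\liminf h(E_n)$.
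\end{proof}

\begin{pro}\label{fatou}
Let $\Omega$ be $\Sigma$ or $K_1$, let $m:\Omega\to(0,\overline m]$ be continuous, and let $t_n,r_n\to\infty$. Let $E_n\in\C$ have background $m(\cdot/t_n)$ on $t_n\Omega$, and assume $e_{E_n}(U_n)\le Ct_n^2$ for some sets $U_n\supset t_n\Omega+B_{r_n}$. Let $P_n$ be the law of $(x,\theta_{t_nx}E_n)$ for $x$ uniform in $\Omega$.

Then $\{P_n\}$ is tight. Any subsequential limit $P$ has uniform first marginal, is $T_{\lambda(x)}$-invariant, satisfies $E\in\A_{m(x)}$ a.e., and along the subsequence
\begin{equation}\label{lsc}
|\Omega|\int h\,dP\le\liminf_{n\to\infty}t_n^{-2}e_{E_n}(U_n).
\end{equation}
\end{pro}

\begin{proof}
For a bounded Borel set $A$, the integral $\int e_E(A)\,dP_n$ is finite, and by Fubini's theorem
\begin{equation}\label{fub}
\int e_E(A)\,dP_n\le\frac{|A|}{t_n^2|\Omega|}\,e_{E_n}(U_n)\qquad\text{for $n$ large}.
\end{equation}
We can thus choose $c_j>0$ so that $\Psi(E)=\sum_jc_je_E(K_j)$ satisfies $\int\Psi\,dP_n\le1$ for all $n$. The sublevel sets of $\Psi$ are relatively compact by Lemma~\ref{compact}, so $\{P_n\}$ is tight.

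Let $P_n\to P$. By Skorokhod's theorem we may realize these laws by random pairs $(x_n,\widetilde E_n)$ converging a.s.\ to $(x,E)$. Almost surely $x$ is interior to $\Omega$, so the background of $\widetilde E_n$ tends to the constant $m(x)$ locally uniformly. By Fatou's lemma, $\liminf\Psi(\widetilde E_n)<\infty$ a.s. Lemma~\ref{compact} then shows that $E\in\C$, with background $m(x)$, and that $h(E)\le\liminf h(\widetilde E_n)$. Fatou's lemma and \eqref{fub} give \eqref{lsc}.

For $\lambda\in\R^2$ and $\Phi$ bounded and uniformly continuous, the change of variables $x\mapsto x+\lambda/t_n$ gives $\int\Phi(x,\theta_\lambda E)\,dP_n=\int\Phi\,dP_n+o(1)$. So $P$ is invariant under constant translations of $E$. For a.e.\ $x$, the conditional law of $E$ given $x$ is then invariant under rational translations, hence by continuity under all translations. This implies $T_{\lambda(x)}$-invariance. Finally $E\in\A_{m(x)}$ a.e.\ by Corollary~\ref{stat}.
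\end{proof}

\subsection{The minimum of $W$}

Let $\sigma_sE=\sqrt s\,E(\sqrt s\,\cdot)$. This maps $\A_m$ onto $\A_{sm}$.

\begin{pro}\label{min}
For $0<m\le\overline m$, the minimum of $W$ over $\A_m$ exists, is finite, and equals $m(\min_{\A_1}W-\frac\pi2\log m)$. There is an admissible $P_0$ with $\Wb(P_0)=\alpha$.
\end{pro}

\begin{proof}
By Proposition~\ref{compare}, $\inf_{\A_m}W$ is at least $-\kappa(m)$, and it is finite, as the periodic field of a square lattice shows. Take a minimizing sequence $E_n$ and, by part ii) of that proposition, radii $R_n\to\infty$ with
\[
e_{E_n}(K_{R_n})/|K_{R_n}|\le W(E_n)+\kappa(m)+1/n .
\]
Apply Proposition~\ref{fatou} with $\Omega=K_1$, $U_n=K_{R_n}$ and $t_n=R_n-\sqrt{R_n}$. The second marginal $\Pi_m$ of the limit is translation invariant, and $\int W\,d\Pi_m\le\inf_{\A_m}W$ by \eqref{lsc} and \eqref{Wh}. So $\Pi_m$-a.e.\ $E$ is a minimizer and satisfies the hypothesis of Proposition~\ref{compare}~i).

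For such an $E$, and with $\tilde\chi=\chi_R(\cdot/\sqrt s)$, a change of variables gives
\[
W(\sigma_sE,\chi_R)=W(E,\tilde\chi)-\frac\pi2\log s\int\tilde\chi\,d\nu .
\]
The functions $\tilde\chi$ form a family of cutoffs for the squares $K_{\sqrt sR}$. Proposition~\ref{compare}~i) thus gives
\[
W(\sigma_sE)=s\Big(\min_{\A_m}W-\frac\pi2m\log s\Big).
\]
Using this to pass from density $1$ to density $m$, and from $m$ to $1$, we get the two inequalities which make up the formula for the minimum. For $P_0$ take the law of $(x,\sigma_{m_0(x)}E)$, where $x$ is uniform in $\Sigma$ and $E$ is independent of $x$ with law $\Pi_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

{\it Part A.} By Lemma~\ref{finite}, Proposition~\ref{fatou} applies to $E_{\nu_n}$ with $\Omega=\Sigma$, $t_n=\sqrt n$ and $U_n=\R^2$. It gives compactness and admissibility. By \eqref{Fe}, \eqref{lsc} and \eqref{Wh},
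\[
\liminf\pi\Fh(\nu_n)\ge|\Sigma|\int h\,dP-\int_\Sigma\kappa(m_0)=\pi\Wb(P),
\]
and $\Wb(P)\ge\alpha$ by the definition of $\alpha$.

\step{Part B.} The following is proved in Section~\ref{sec5}.

\begin{pro}\label{construct}
Let $P$ be admissible with $\int h\,dP<\infty$. There are configurations $\nu_n$ of $n$ distinct points of $\Sigma$ and fields $E_n\in\Lp$ with $\dv E_n=2\pi(\nu_n'-m_0')$, such that $P_n[E_n]\to P$ and
\[
e_{E_{\nu_n}}(\R^2)\le n|\Sigma|\int h\,dP+o(n).
\]
\end{pro}

If $\Wb(P)<\infty$, Part B follows from this proposition, Lemma~\ref{finite} and \eqref{Wh}, since $\zeta=0$ on $\Sigma$. If $\Wb(P)=\infty$, only the convergence is at stake. On the invariant event $\{h^*>j\}$, replace $E$ by a field drawn from the conditional law of $P_0$ given $x$. This defines admissible laws $P^j$ with $\Wb(P^j)<\infty$, and $P^j\to P$ because $h^*<\infty$ a.e. A diagonal argument concludes.

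\step{Part C.} Part B applied to $P_0$ gives $\limsup F_n(\nu_n)\le\alpha$. Since $\Fh\le F_n$, Part A shows that $F_n(\nu_n)$ and $\Fh(\nu_n)$ tend to $\alpha$ and that $\Wb(P)=\alpha$. The last equality forces $W(E)=\min_{\A_{m_0(x)}}W$ a.e.

That the points lie in $\Sigma$ is classical \cite[Chap.~III]{st}; here is the argument. The function $v=\sum_{j\ge2}G(\cdot-x_j)-nG*\mu_0$ is lower semicontinuous, superharmonic off $\Sigma$, and tends to $+\infty$ at infinity. So it attains its minimum at some $x^*\in\Sigma$. As $x_1$ minimizes $v+n\zeta$, we have $v(x_1)+n\zeta(x_1)\le v(x^*)\le v(x_1)$. Hence $\zeta(x_1)=0$, and likewise for the other points.

It remains to bound $D=D(x',R)$. For $0<s\le R$, choose radial, piecewise affine functions $\psi_\pm$, with slope $1/s$, such that
\[
\rho*\psi_-\le\one_{B(x',R)}\le\rho*\psi_+,\qquad\int|\rho*\psi_\pm-\one_{B(x',R)}|\le CR(1+s),\qquad\int|\nabla\psi_\pm|^2\le\frac{CR}s .
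\]
By Lemma~\ref{finite} we have $\int|S|^2\le Cn$, so \eqref{gauss} gives
\[
|D|\le C_1R(1+s)+C\sqrt{nR/s}.
\]
If $|D|\le4C_1R$, then $|D|^3/R^2\le C|D|\le Cn$. Otherwise, take $s=\min(R,|D|/(4C_1R))$. The first term is then at most $|D|/2$, so $D^2s/R\le Cn$, which is the claim. \qed

\begin{remark}\label{needed}
Part B fails for some admissible $P$ with $W=\infty$ a.e. By \cite[Theorem 5.13]{ssw}, there is a Borel, translation equivariant right inverse of $\Delta$ on the positive Radon measures in $\R^2$ that have no period. Let $\nu$ be a Poisson process of intensity $2$. Apply this inverse to $4\pi\nu$ and to $2\pi(\nu+1)$, subtract, and take the gradient. This gives a stationary field $E\in\A_1$ with charges $\nu$. The law of $(x,\sigma_{m_0(x)}E)$ is admissible, and its mean density of charges is $2/|\Sigma|$. But by Fatou's lemma, any limit of laws $P_n[E_n]$ as in Part B has mean density at most $1/|\Sigma|$.
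\end{remark}

\subsection{Proof of Theorem~\ref{temp}}

By \eqref{split}, $\Zt\,\mathbb P_n^\beta(A)=\int_Ae^{-\beta nF_n/2}$. By \eqref{V4}, $\int e^{-\beta n\zeta}\le\int e^{-\beta_1\zeta}<\infty$ when $\beta n\ge\beta_1$. Hence
\begin{equation}\label{Zup}
\Zt\,\mathbb P_n^\beta(A)\le C^n\exp\Big(-\frac{\beta n}2\inf_A\Fh\Big).
\end{equation}

Conversely, let $F_n(\nu_n)\le C_0$ and $0<\tau\le1$. Let $\phi_i$ be the uniform probability density on $B(x_i,\tau/\sqrt n)$, and let $A$ be the product of these discs, symmetrized over all permutations. We claim that
\begin{equation}\label{Zlow}
\Zt\,\mathbb P_n^\beta(A)\ge(c\tau^2)^n\exp\Big(-\frac{\beta n}2\big(F_n(\nu_n)+C\tau^2\big)\Big),
\end{equation}
with $c>0$ depending only on $V$ and $C_0$. By Lemma~\ref{finite} and \eqref{N2} applied to $U=\{N>0\}$, we have $\sum_i\nu_n'(B(x_i',2))\le\int N^2\le Cn$. So for $y\in A$, by the arithmetic-geometric mean inequality,
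\[
\sum_{\varsigma\in\mathfrak S_n}\prod_i\phi_i(y_{\varsigma(i)})\le\prod_j\sum_i\phi_i(y_j)\le\Big(\frac n{\pi\tau^2}\Big)^n\prod_i\nu_n'(B(x_i',2))\le\Big(\frac{Cn}{\tau^2}\Big)^n .
\]
Thus $\int_Ae^{-\beta nF_n/2}\ge n!\,(\tau^2/Cn)^n\,\Ex\,e^{-\beta nF_n(y)/2}$, where the $y_i$ are independent with densities $\phi_i$. Since $G$ is superharmonic and $\Delta V$ is bounded, $\Ex\,w_n(y)\le w_n(x)+Cn\tau^2$. Jensen's inequality gives \eqref{Zlow}.

By Theorem~\ref{main}, both $\inf\Fh$ and $\min F_n$ tend to $\alpha$. Item 1 follows from \eqref{Zup} with $A=(\R^2)^n$, and from \eqref{Zlow} with a minimizer $\nu_n$ and $\tau^2=1/(1+\beta)$. Part A, applied to almost minimizers of $\Fh$ over $A_n$, gives $\liminf_n\inf_{A_n}\Fh\ge\inf_{A_\infty}\Wb$. With \eqref{Zup} and item 1, this proves item 2.

For item 3, take $\nu_n$ and $E_n$ from Part B and let $A_n$ be the set $A$ above. If $|y-z|\le\tau$, the field
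\[
\nabla u_z-\nabla u_y-2\pi(y-z)\int_0^1\rho(\cdot-z-s(y-z))\,ds
\]
has divergence $2\pi(\delta_y-\delta_z)$, is supported in $B(z,2)$, and has $L^p$ norm at most some $\ep(\tau)$ tending to $0$ with $\tau$. Adding $n$ such fields to $E_n$ produces a field for any given configuration of $A_n$. The $L^p(B(x',j))$ norm of the change has average at most $C_j\ep(\tau)$ over $x'\in\Sigma'$. So if $\tau$ is fixed small enough, the corresponding law is in $\mathcal U$ for $n$ large. We also take $C\tau^2\le\eta$, and conclude by \eqref{Zlow} and \eqref{Zup}. \qed

\section{Proof of Proposition~\ref{construct}}\label{sec5}

We work in blown-up coordinates, with $n$ large, and let
\[
t=n^{1/18},\qquad\text{so that}\quad\sqrt n=t^9 .
\]
The boxes will have side $t^7$, the cutoff will vary at scale $t^6$, and the error it creates will be averaged at scale $t^5$. Constants may depend on $P$.

\step{Step 1: Sampling.} Consider the open squares $Q$ of the grid $t^7\mathbb Z^2$ that are contained in $\Sigma'$, and let $\mathcal O$ be their union. By \eqref{V3}, $|\Sigma'\setminus\mathcal O|\le Cn/t^2$. Draw independent pairs $(x_Q,E_Q)$, with law $P$ conditioned on $\sqrt n\,x\in Q$. The law of $(x_Q,E_Q)$ is invariant under translations of the field. Therefore $\Ex\,e_{E_Q}(Q)=|Q|\,\Ex\,h(E_Q)$, and $\mathsf e=\sum_Qe_{E_Q}(Q)$ satisfies
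\[
\Ex\,\mathsf e\le n|\Sigma|\int h\,dP .
\]

Given the samples, let $\widetilde P_n$ be the law of $(x_Q,\theta_zE_Q)$, where $z$ is uniform in $\mathcal O$ and $Q$ is the square containing $z$. For $\Phi$ bounded and continuous, $\int\Phi\,d\widetilde P_n$ is the mean of about $|\Sigma|t^4$ independent bounded variables. By invariance, its expectation is the mean of $\Phi$ under $P$ conditioned on $\sqrt n\,x\in\mathcal O$, which tends to $\int\Phi\,dP$. Using a countable convergence determining family of $\Phi$'s, we see that $\widetilde P_n\to P$ in probability.

There are thus events of probability $1-o(1)$ on which the distance from $\widetilde P_n$ to $P$ is uniformly $o(1)$. Since $\mathsf e\ge0$, conditioning on them multiplies its expectation by at most $1+o(1)$. So we can, and do, fix the samples in such a way that
\begin{equation}\label{sample}
\widetilde P_n\to P,\qquad\mathsf e\le n|\Sigma|\int h\,dP+o(n).
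\end{equation}
Let $S$, $\nu$ and $m$ coincide on each $Q$ with $\rho*E_Q$, the charges of $E_Q$ and $m_0(x_Q)$ respectively, and vanish outside $\mathcal O$. Then
\begin{equation}\label{patch}
\int|S|^2\le2\mathsf e\le Cn,\qquad|m-m_0'|\le C/t^2\quad\text{on }\mathcal O .
\end{equation}

\step{Step 2: Fractional charges.} Let $d=\dist(\cdot,\R^2\setminus\mathcal O)$ and
\[
\omega=\Big(1-\frac1t\Big)\min\Big(1,\Big(\frac d{t^6}-2\Big)_+\Big).
\]
This weight vanishes on $\{d\le2t^6\}$, equals $1-1/t$ on $\{d\ge3t^6\}$, and satisfies
\begin{equation}\label{omega}
|\nabla\omega|\le t^{-6},\qquad1-\omega\ge\frac1t,\qquad\int_{\Sigma'}(1-\omega)\le\frac{Cn}t .
\end{equation}
Let $\Lambda$ be the set of charges of $\nu$ at which $\omega>0$. We claim that $\#\Lambda\le n$. Indeed, let $\psi=\min(1,d/t^6)$, for which $\int_{\mathcal O}(1-\psi)\ge cn/t$. Applying \eqref{gauss} to $E_Q$ and $\psi\one_Q$, summing over $Q$ and using \eqref{patch}, we find
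\[
\#\Lambda\le\int\psi m+\|\nabla\psi\|_{L^2}\|S\|_{L^2}\le n+\frac{Cn}{t^2}-\frac{c\,\underline m\,n}t+\frac{Cn}{t^6}\le n .
\]

The error made by cutting off is the function $r$ defined by
\[
2\pi r=\dv(\omega S)-2\pi\rho*\big(\omega(\nu-m)\big).
\]
It is supported in $\{d\ge t^6\}$, where \eqref{decomp} gives
\[
r(x)=\frac1{2\pi}\nabla\omega(x)\cdot S(x)+\int\rho(x-y)\big(\omega(x)-\omega(y)\big)\,d(\nu-m)(y).
\]
Thus $|r|\le Ct^{-6}(|S|+N+1)$. By \eqref{N2}, applied in each square, $\|r\|_{L^2}\le Ct^{-6}\sqrt n=Ct^3$. We average $r$ with the kernel $\tilde\rho=t^{-10}\rho(\cdot/t^5)$, and define the diffuse charge
\[
\mu=m_0'-\omega m+\tilde\rho*r .
\]
The function $\tilde\rho*r$ is supported in $\mathcal O$, and $|\tilde\rho*r|\le\|\tilde\rho\|_{L^2}\|r\|_{L^2}\le C/t^2$. So $\mu=(1-\omega)m+O(t^{-2})$ on $\mathcal O$, and $\mu=m_0'$ elsewhere. By \eqref{omega}, this gives
\begin{equation}\label{mu}
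0\le\mu\le C(1-\omega)\one_{\Sigma'},\qquad0<M:=\int\mu\le\frac{Cn}t .
\end{equation}
This positivity is the reason for the factor $1-1/t$ in $\omega$.

The probability density $\phi=\rho*\tilde\rho$ is supported in $B_{2t^5}$, and
\[
2\pi(\phi*r-r)=\dv J_1,\qquad J_1=-2\pi\int_0^1\!\!\int\phi(y)\,y\,r(\cdot-sy)\,dy\,ds .
\]
From the definitions of $r$ and $\mu$ we obtain
\begin{equation}\label{frac}
2\pi\rho*(\omega\nu+\mu-m_0')=\dv(\omega S+J_1),\qquad\|J_1\|_{L^2}\le Ct^5\|r\|_{L^2}\le\frac{C\sqrt n}t .
\end{equation}
All the terms have compact support, so $\omega\nu+\mu$ has total mass exactly $n$.

\step{Step 3: Rounding.} Enumerate $\Lambda$ as $y_1,\dots,y_{\#\Lambda}$. Let $\omega_i=\omega(y_i)$ for $i\le\#\Lambda$, and $\omega_i=0$ for $\#\Lambda<i\le n$. Then $\sum_{i=1}^n(1-\omega_i)=M$. Independently for $i=1,\dots,n$, let $Y_i=y_i$ with probability $\omega_i$, and otherwise draw $Y_i$ from $\mu/M$. Let $\mathcal I$ be the set of indices of the second kind, so that $\Ex\,\#\mathcal I=M$. The laws $\pi_i$ of the $Y_i$ add up to $\omega\nu+\mu$. We set
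\[
\nu_n'=\sum_{i=1}^n\delta_{Y_i},\qquad J_2=-\sum_{i=1}^n\nabla G*\rho*(\delta_{Y_i}-\pi_i).
\]
The terms of $J_2$ are independent and centered in $L^2$. Let $Y_i^*$ be an independent copy of $Y_i$. It differs from $Y_i$ with probability at most $2(1-\omega_i)$, and $|g|\le C\log n$ on $\Sigma'-\Sigma'$. Hence by \eqref{planch},
\[
\Ex\|J_2\|_{L^2}^2=2\pi\sum_i\Ex\big(g(0)-g(Y_i-Y_i^*)\big)\le CM\log n .
\]
By \eqref{omega} and \eqref{mu}, we have $f*\mu\le C(1-\omega)$. So the short-range energy of the new points satisfies
\[
\Ex\sum_{i\in\mathcal I}\sum_{j\ne i}f(Y_i-Y_j)\le\int f*\mu\,d(\omega\nu+\mu)\le C\sum_{y\in\Lambda}(1-\omega(y))+CM\le CM .
\]
Since $M\log n=o(n)$, we can fix an outcome with distinct points $Y_i\in\Sigma'$ such that
\begin{equation}\label{round}
\|J_2\|_{L^2}^2+\#\mathcal I+\sum_{i\in\mathcal I}\sum_{j\ne i}f(Y_i-Y_j)=o(n).
\end{equation}
This defines $\nu_n=\sum_i\delta_{Y_i/\sqrt n}$. With $J=J_1+J_2$, we have by \eqref{frac}
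\begin{equation}\label{final}
2\pi\rho*(\nu_n'-m_0')=\dv(\omega S+J),\qquad\|J\|_{L^2}=o(\sqrt n).
\end{equation}

\step{Step 4: The energy.} The field $\rho*E_{\nu_n}$ is in $L^2$, is curl-free, and has the same divergence as $\omega S+J$. It is therefore the orthogonal projection of $\omega S+J$ onto curl-free fields, and
\[
\|\rho*E_{\nu_n}\|_{L^2}\le\|S\|_{L^2}+o(\sqrt n).
\]
Points of $\Lambda$ in different squares do not interact through $f$. So by \eqref{round},
\[
\sum_{i\ne j}f(Y_i-Y_j)\le\sum_Q\ \sum_{y,z\in\Lambda\cap Q,\ y\ne z}f(y-z)+o(n).
\]
These two bounds give $e_{E_{\nu_n}}(\R^2)\le\mathsf e+o(n)$. With \eqref{sample}, this is the energy estimate.

\step{Step 5: The field.} Let $E_n=\omega S+J-\nabla u*(\nu_n'-m_0')$. It belongs to $\Lp$, and $\dv E_n=2\pi(\nu_n'-m_0')$ by \eqref{final}. On $Q\cap\{d\ge3t^6\}$, formula \eqref{decomp} for $E_Q$ gives
\[
E_n-E_Q=J-\frac St-\nabla u*q,\qquad q=\nu_n'-\sum_{y\in\Lambda}\delta_y-(m_0'-m)\one_{\mathcal O}.
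\]
The total variation of $q$ is at most $2\#\mathcal I+Cn/t^2=o(n)$. Fix $j\ge1$. For $n$ large and $z\in Q$ with $d(z)\ge4t^6$,
\[
\|E_n-E_Q\|_{L^p(B(z,j))}\le C_j\Big(\|J\|_{L^2(B(z,j))}+\frac1t\|S\|_{L^2(B(z,j))}+|q|\big(B(z,j+1)\big)\Big).
\]
By Fubini's theorem and the Cauchy--Schwarz inequality, the average of the right-hand side over these $z$ is at most
\[
C_j\Big(\frac{\|J\|_{L^2}}{\sqrt n}+\frac{\|S\|_{L^2}}{t\sqrt n}+\frac{|q|(\R^2)}n\Big)=o(1).
\]
The set $\{d\ge4t^6\}$ fills a fraction $1-o(1)$ of both $\Sigma'$ and $\mathcal O$, and $|z/\sqrt n-x_Q|\le C/t^2$. So for $z$ uniform in this set, the distance in $X$ between $(z/\sqrt n,\theta_zE_n)$ and $(x_Q,\theta_zE_Q)$ tends to $0$ in probability. Hence $P_n[E_n]$ has the same limit as $\widetilde P_n$, namely $P$. \qed

\end{document}
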